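\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=3cm]{geometry}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Ass}{Assumption}
\newcommand{\tl}{\underline t}
\newcommand{\tu}{\overline t}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}

\title{Score-based mechanisms: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perez-Richet and Skreta (2024) study an agent who can falsify a score at a cost. Their score-based principle says that, under separable preferences, a mechanism with deterministic score recommendations can be replaced by a rule that looks only at the score. We prove it in full with one chain of inequalities. We then give a short derivation of their optimal approval mechanisms. Optimizing score by score, instead of type by type, removes the need for a rearrangement lemma, a hazard rate condition or ironing. Their approval results do not hold exactly as printed: they require a restriction to upward recommendations, and the quadratic solution needs correcting. We show this by examples and prove the corrected statements for every positive density.

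\medskip\noindent\textsc{Keywords:} Mechanism design, Falsification, Taxation principle, Costly screening.

\smallskip\noindent\textsc{JEL classification:} C72; D82.
\end{abstract}

\section{Introduction}

\paragraph{Manipulable scores}
Lenders, schools and transplant centers decide on the basis of scores that applicants can inflate at some expense. Such an institution could interview each applicant, ask for a particular score, and let its decision depend on both the interview and the score. Or it could simply announce how each score will be treated. \citet{PS24}, henceforth PS, ask when the second procedure is as good as the first, and which rule should be announced. We give shorter proofs of their answers. Section~\ref{sec:model} recalls the model.

In Section~\ref{sec:principle} we prove their central result, the \emph{score-based principle} (PS, Proposition~2), exactly as stated. At each score we keep the lottery that the agent likes best, breaking ties in favor of the principal. The agent gains no new option and keeps one as good as his old choice. This single observation gives incentive compatibility and both payoff comparisons.

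In Section~\ref{sec:screen} we turn to optimal approval under linear and quadratic costs (PS, Propositions~3 and~4). PS rearrange approval probabilities, maximize a virtual surplus for each type, and then verify monotonicity and the boundary conditions. We instead choose, for each score, the lowest type that reaches it. These choices are automatically monotone, and the highest score needs no separate treatment.

PS describe their manuscript as preliminary, and these two propositions cannot be proved as printed. Their derivation considers only recommendations at or above the natural score. We keep that restriction and show that it cannot be dropped. Under it, the linear result holds as stated. In the quadratic result, a multiplier is missing, a constant is incorrect, and the hazard rate condition does not make the proposed mechanism truthful. Our version covers every distribution that theirs was meant to cover, and gives their falsification target where that target is valid. No result of PS is used in our proofs.

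\subsection{Related literature}

\paragraph{Literature on the taxation principle}
Direct mechanisms are understood as in \citet{M82}, and replacing one by a menu is the idea of the taxation principle \citep{H79}. The only earlier proof of the score-based principle that we know is that of PS. They derive the agent's indifference from pairs of incentive constraints, express it as orthogonality relations, compare the principal's rankings across types, and then select her favorite lottery. That selection is their idea. By making it first, and lexicographically, we dispense with the other steps. We also cover unrequested scores and the final incentive check, which PS leave implicit. \citet{LQ23} make a related observation about implementation through signals with several agents.

\paragraph{Literature on costly falsification}
\citet{PS22} design optimal tests in which good types falsify up to a standard, and bad types are approved just often enough to deter imitation. Our argument for linear costs applies that idea to mechanisms with random recommendations, and we claim little novelty for it. \citet{LQ26} study linear costs with several agents and a different objective, using optimal control.

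\paragraph{Literature on nonlinear pricing}
Choosing a marginal type for each quantity is the type assignment, or demand profile, approach of \citet{GLS84} and \citet{W93}. \citet{NS07} use it to handle bunching. Our contribution in the quadratic case is to bring it to the problem of PS, where recommendations can be random and probabilities are capped at one. The envelope argument is that of \citet{M81}, and the monotonicity argument is that of \citet{T78}. Reducing a lottery to its mean and variance under quadratic losses is familiar from delegation \citep{KM09}.

\section{Model}\label{sec:model}

An agent (he) privately knows his type $t\in T$, which includes his natural score. Submitting the score $a\in A$ costs him $c(a,t)\ge0$, and the natural score is free. A principal (she) takes a decision $x\in X$. Payoffs are $u_A(x,a,t)$ and $u_P(x,a,t)$, where $u_A$ is net of the cost. Functions of $x$ are extended to lotteries by taking expectations. The agent's outside option is zero, and there is a null decision $\underline x$ with $u_A(\underline x,a,t)=-c(a,t)$.

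A \emph{direct mechanism} consists of a recommendation rule $\rho:T\to\Delta(A)$ and a decision rule $q_\mu:A\times T\to\Delta(X)$. As in PS, an agent who disobeys the recommendation receives $\underline x$. The mechanism is \emph{incentive compatible} if, for all $t,t'$,
\begin{gather}
u_A(q_\mu(a,t),a,t)\ge0\quad\text{for all }a\in\supp\rho(t),\tag{PC}\\
U(t)\equiv\E_{a\sim\rho(t)}\,u_A(q_\mu(a,t),a,t)\ \ge\ \E_{a\sim\rho(t')}\big[u_A(q_\mu(a,t'),a,t)\big]^+.\tag{TT}
\end{gather}
A \emph{score-based mechanism} is a map $q:A\to\Delta(X)$. A falsification strategy is incentive compatible under $q$ if each type $t$ submits only scores that maximize $u_A(q(a),a,t)$.

\section{Score-based mechanisms}\label{sec:principle}

In this section $T$ and $A$ are finite, as in PS.

\begin{Ass}[Separability]\label{ass:sep}
For some functions with $\beta>0$ and $w>0$,
\begin{align*}
u_A(x,a,t)&=\beta(a,t)v(x)-c(a,t),\\
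u_P(x,a,t)&=w(a,t)r(x,a)+y(a,t)v(x)+\ell(a,t).
\end{align*}
\end{Ass}

\begin{Prop}[Score-based principle]\label{prop:principle}
Let Assumption~\ref{ass:sep} hold, and let $(q_\mu,\rho)$ be incentive compatible with $\rho$ deterministic. There is a score-based mechanism under which $\rho$ is an incentive compatible falsification strategy, every type obtains the same payoff as before, and the principal obtains at least as much as before against every type.
\end{Prop}

The proof is in Appendix~\ref{app:principle}. Separability allows one lottery per score to serve all types. Given the score, every type ranks lotteries by $v$, and the principal ranks lotteries with equal $v$ by $r$, whatever the type.

\paragraph{Implications}
Since $\rho$ is preserved, the conclusion survives if the principal's payoff has an additional term that depends on $\rho$. Taking $\rho$ to recommend the natural score gives the following.

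\begin{Cor}
Under Assumption~\ref{ass:sep}, any incentive compatible mechanism without falsification can be replaced by a score-based mechanism without falsification, with no change in the agent's payoffs and no loss to the principal.
\end{Cor}

\section{Optimally screening a persuader}\label{sec:screen}

Now the type is the natural score, and $A=T=[\tl,\tu]$ with $\tl<0<\tu$. The prior has a density $f>0$ on $T$, and $\E[t]<0$. Approval is worth $1$ to the agent and $t$ to the principal. Rejection is the null decision and is worth $0$ to both. The cost $c(a,t)$ is either $|a-t|/\gamma$ or $(a-t)^2/\gamma$, with $\gamma>0$.

\paragraph{Principal's objective}
Let $Q(t)$ be the approval probability of type $t$. The principal maximizes
\[
W=\int_T tf(t)Q(t)\,dt
\]
over measurable, incentive compatible mechanisms that are \emph{upward}, meaning that $\supp\rho(t)\subseteq[t,\tu]$. Recommendations may be random, and the agent may deviate to any score, including lower ones. By (PC) and (TT),
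\begin{equation}\label{eq:ic}
Q(s)\ge U(s)\ge0,\qquad U(s)\ge Q(t)-\E_{a\sim\rho(t)}\,c(a,s)\qquad\text{for all }s,t.
\end{equation}
For an upward mechanism it follows that
\begin{equation}\label{eq:top}
Q(t)\le U(s)+c(\tu,s)\qquad\text{whenever }s\le0\le t.
\end{equation}
The value of approving all types above $t$ is
\[
H(t)=\int_t^{\tu}zf(z)\,dz,
\]
where $f=0$ outside $T$. On $[\tl,0]$ the function $H$ is continuous and strictly increasing, with $H(\tl)<0<H(0)$. Let $t_0$ be its zero there.

\paragraph{First best}
If $c(\tu,0)\ge1$, approve exactly the scores $a\ge\hat a$, where $\hat a>0$ solves $c(\hat a,0)=1$. Types $t\ge0$ are willing to submit $\max\{t,\hat a\}$, while negative types prefer rejection. This is the first best. From now on we assume $c(\tu,0)<1$.

\subsection{Linear cost}

Let $a^*(t)=t$ for $t<0$ and $a^*(t)=\tu$ for $t\ge0$. Given an incentive compatible upward mechanism, put
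\[
k=\tu-\gamma\sup_{t\ge0}Q(t)\ \in[\tu-\gamma,\tu].
\]
Then $Q(t)\le(\tu-k)/\gamma$ for $t\ge0$. By \eqref{eq:ic} and \eqref{eq:top}, $Q(s)\ge(s-k)^+/\gamma$ for $s<0$. Hence
\[
W\le\frac1\gamma\int_T tf(t)\,(a^*(t)-k)^+\,dt=\frac1\gamma\int_k^{\tu}H(\min\{a,0\})\,da,
\]
where the equality is Fubini's theorem applied to $(a^*(t)-k)^+=\int_k^{\tu}\mathbf 1\{a<a^*(t)\}\,da$. The last integrand has the sign of $a-t_0$, so the bound is largest at $k=t_*\equiv\max\{t_0,\tu-\gamma\}<0$.

The rule $q^*(a)=(a-t_*)^+/\gamma$ attains this bound. It takes values in $[0,1]$ and has slope at most $1/\gamma$, so the natural score is optimal for every type. Types $t\ge0$ do equally well by submitting $\tu$. This proves:

\begin{Prop}\label{prop:linear}
Let $c(a,t)=|a-t|/\gamma$ with $\gamma>\tu$, and put $p^*=\min\{1,(\tu-t_0)/\gamma\}$. The score-based rule $q^*(a)=[p^*-(\tu-a)/\gamma]^+$ is optimal among upward mechanisms, with negative types submitting their natural score and all other types submitting $\tu$.
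\end{Prop}

\subsection{Quadratic cost}

\paragraph{Cutoff rules}
A \emph{cutoff rule} is a nondecreasing function $\tau:T\to[\tl,0]$ with $\tau(a)\le a$. Think of $\tau(a)$ as the lowest type that reaches the score $a$. Compensating this type for his marginal cost gives the schedule
\[
q_\tau(a)=\frac2\gamma\int_{\tl}^a(z-\tau(z))\,dz,
\]
which for now may exceed one. Call a nondecreasing $\alpha:T\to T$ an \emph{inverse} of $\tau$ if $\tau(a)\le t$ whenever $a<\alpha(t)$, and $\tau(a)\ge t$ whenever $a>\alpha(t)$.

\begin{Lem}\label{lem:cutoff}
If $\alpha$ is an inverse of a cutoff rule $\tau$, then $\alpha(t)$ maximizes $q_\tau(a)-c(a,t)$ over $a\in T$, and
\[
\int_T tf(t)\,q_\tau(\alpha(t))\,dt=\frac2\gamma\int_T(a-\tau(a))\,H(\tau(a))\,da.
\]
\end{Lem}

In words, the increment of approval probability at $a$ has size proportional to $a-\tau(a)$, and it goes to all types above $\tau(a)$. We attach a price $\lambda\in[0,H(0)]$ to these increments and optimize at each score. Let $\tau_\lambda(a)$ be the smallest solution of
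\begin{equation}\label{eq:point}
\max_{\tl\le t\le\min\{a,0\}}\ (a-t)\,(H(t)-\lambda),
\end{equation}
and put $P(\lambda)=q_{\tau_\lambda}(\tu)$.

\begin{Lem}\label{lem:mult}
Each $\tau_\lambda$ is a cutoff rule, and \eqref{eq:point} has a unique solution for all but countably many $a$. If $P(0)>1$, then $P(\lambda)=1$ for some $\lambda\in(0,H(0))$.
\end{Lem}

Both lemmas are proved in Appendix~\ref{app:lemmas}. Fix $\lambda=0$ if $P(0)\le1$, and otherwise fix a root of $P(\lambda)=1$. In both cases $P(\lambda)\le1$ and $\lambda(1-P(\lambda))=0$.

\paragraph{Comparison with a cutoff rule}
Take any incentive compatible upward mechanism, and let $m(t)\ge t$ be the mean of $\rho(t)$. Expanding the square in \eqref{eq:ic} shows that $V(t)=\gamma U(t)+t^2$ satisfies $V(s)\ge V(t)+2m(t)(s-t)$ for all $s,t$. Thus $V$ is convex with subgradient $2m$. So $m$ is nondecreasing and, with $u=U(\tl)\ge0$,
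\begin{equation}\label{eq:env}
U(t)=u+\frac2\gamma\int_{\tl}^t(m(z)-z)\,dz.
\end{equation}
Set $\alpha(t)=m(t)$ for $t<0$ and $\alpha(t)=\tu$ for $t\ge0$. Then $\tau(a)=\inf\{t:\alpha(t)\ge a\}$ is a cutoff rule with inverse $\alpha$.

By Lemma~\ref{lem:cutoff}, the argument for \eqref{eq:env} also applies to the payoff $q_\tau(\alpha(t))-c(\alpha(t),t)$, with $\alpha$ in place of $m$. This payoff vanishes at $\tl$, because $\tau=\tl$ below $\alpha(\tl)$. Therefore
\[
U(t)+c(\alpha(t),t)=u+q_\tau(\alpha(t))\qquad\text{for }t\le0.
\]
Jensen's inequality for $t<0$, and \eqref{eq:top} with $s=0$ for $t\ge0$, now give
\begin{equation}\label{eq:dom}
Q(t)\ge u+q_\tau(\alpha(t))\quad(t<0),\qquad\qquad Q(t)\le p\equiv u+q_\tau(\tu)\quad(t\ge0).
\end{equation}

\paragraph{Upper bound}
Positive types contribute at most $H(0)\min\{1,p\}\le H(0)p+\lambda(1-p)$ to $W$. By \eqref{eq:dom} and Lemma~\ref{lem:cutoff},
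\begin{align}
W&\le\lambda(1-p)+\int_T tf(t)\big[u+q_\tau(\alpha(t))\big]dt\notag\\
&=\lambda+u\,(H(\tl)-\lambda)+\frac2\gamma\int_T(a-\tau(a))\big(H(\tau(a))-\lambda\big)\,da\notag\\
&\le\lambda+\frac2\gamma\int_T(a-\tau_\lambda(a))\big(H(\tau_\lambda(a))-\lambda\big)\,da.\label{eq:bound}
\end{align}
The last step uses $u\ge0$, $H(\tl)<0$ and the definition of $\tau_\lambda$.

\paragraph{Attaining the bound}
Let
\[
q^*=q_{\tau_\lambda},\qquad a^*(t)=\sup\{a\in T:\tau_\lambda(a)\le t\}.
\]
The rule $q^*$ is nondecreasing and runs from $0$ to $P(\lambda)\le1$. The strategy $a^*$ is an inverse of $\tau_\lambda$, and $a^*(t)\ge t$. By Lemma~\ref{lem:cutoff} it is a best response, so it yields at least $q^*(t)\ge0$. By the same lemma, the principal's payoff falls short of \eqref{eq:bound} by $\lambda(1-P(\lambda))=0$.

Conversely, equality in \eqref{eq:bound} forces $\tau=\tau_\lambda$ almost everywhere, by Lemma~\ref{lem:mult}. Their inverses then agree almost everywhere as well. This proves:

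\begin{Prop}\label{prop:quad}
Let $c(a,t)=(a-t)^2/\gamma$ with $\gamma>\tu^{\,2}$. For every positive density $f$ with $\E[t]<0$, the score-based rule $q^*$, with strategy $a^*$, is optimal among upward mechanisms. The approval probability is nondecreasing in the type. Types $t\ge\tau_\lambda(\tu)$, which include all positive types, submit $\tu$ and are approved with probability
\[
p^*=\min\{1,\bar\gamma/\gamma\},\qquad\text{where }\bar\gamma=2\int_T(a-\tau_0(a))\,da.
\]
Every optimal upward mechanism has mean recommendation $a^*(t)$ for almost every $t<0$.
\end{Prop}

The first-order condition of \eqref{eq:point} gives a closed form, derived in Appendix~\ref{app:closed}.

\begin{Cor}\label{cor:closed}
Let $t_*\in[t_0,0)$ solve $H(t_*)=\lambda$. Types $t\le t_*$ submit their natural score and are rejected. Higher types are approved with probability
\[
Q^*(t)=\frac1\gamma\Big[(a^*(t)-t)^2+2\int_{t_*}^t(a^*(z)-z)\,dz\Big].
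\]
If the function
\[
\psi(t)=t-\frac{H(t)-\lambda}{tf(t)}
\]
is continuous and nondecreasing on $(t_*,0)$, then $a^*(t)=\min\{\psi(t),\tu\}$ on that interval. This condition holds whenever $f$ is log-concave.
\end{Cor}

\paragraph{Commitment}
Under either cost the optimal value is nonnegative, since rejecting everyone is feasible. Hence $\E[tQ(t)]\ge0$ and $\E[t(1-Q(t))]<0$. A decision maker who sees only a pass or fail grade drawn from $q^*$ is therefore willing to follow it. As PS observe, neither type reports nor commitment to the decision is needed.

\subsection{Comparison with the statements in PS}

Proposition~\ref{prop:linear} is Proposition~3 of PS. For $\lambda=0$, the function $\psi$ is the falsification target in their Proposition~4. Our statements differ from theirs in three ways.

\paragraph{The multiplier and the threshold}
Let types be uniform on $[-2,1]$, as in their example. Then $t_0=-1$ and $\psi(t)=3t/2-t_*^2/(2t)$. For $\lambda=0$, the target reaches $1$ at $t=-1/3$, and
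\[
\bar\gamma=1+2\int_{-1}^0(a^*(z)-z)\,dz=\tfrac43+\ln3\approx2.43.
\]
This agrees with the figure in PS, but not with the threshold $(\tu-t_0)^2=4$ in their proposition. For $1<\gamma<\bar\gamma$ we have $\lambda>0$, so $t_*>-1$. Just above $t_*$, the optimal target then lies strictly between $t$ and $\min\{1,\,3t/2-1/(2t)\}$. The rule of PS takes only the values $t$, $3t/2-1/(2t)$ and $1$, so by Proposition~\ref{prop:quad} it is not optimal.

\paragraph{The hazard rate}
Let $f$ be proportional to $2$ on $[-2,-\frac12)$ and to $3$ on $[-\frac12,1]$. The mean is negative, and the hazard rate is increasing because $f$ is nondecreasing. For large $\gamma$, the target of PS falls from $\frac58$ to $\frac14$ at $t=-\frac12$. Truth-telling requires a nondecreasing target, so their mechanism is infeasible. Proposition~\ref{prop:quad} still applies.

\paragraph{Upward recommendations}
PS regard this restriction as innocuous. Appendix~\ref{app:down} shows that, under either cost, recommending very low scores to good types can be strictly better. We do not characterize the optimum when such recommendations are allowed.

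\appendix

\section{Proof of Proposition~\ref{prop:principle}}\label{app:principle}

Let $\alpha(t)$ be the score recommended to $t$. No report and score give a type more than his truthful payoff:
\begin{equation}\label{eq:nogain}
u_A(q_\mu(a,t'),a,t)\le U(t)\qquad\text{for all }a,t,t'.
\end{equation}
For $a=\alpha(t')$ this follows from (TT). For any other $a$ the decision is $\underline x$, and $-c(a,t)\le0\le U(t)$.

For each score $a$, consider the finitely many lotteries $q_\mu(a,t')$, $t'\in T$. Among those with the highest $v$, let $q(a)$ be one with the highest $r(\cdot,a)$. For any type $t$ and $a=\alpha(t)$,
\[
U(t)\ \le\ u_A(q(a),a,t)\ \le\ \max_{a'\in A}u_A(q(a'),a',t)\ \le\ U(t).
\]
The first inequality holds because $q_\mu(a,t)$ was a candidate for $q(a)$ and $\beta>0$. The last is \eqref{eq:nogain}.

Equality thus holds throughout. So $\alpha(t)$ is a best response, it yields $U(t)$, and $v(q(a))=v(q_\mu(a,t))$. The principal's payoff therefore changes by $w(a,t)\,[r(q(a),a)-r(q_\mu(a,t),a)]$, which is nonnegative by the tie-breaking rule. \qed

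\section{Proofs of Lemmas~\ref{lem:cutoff} and~\ref{lem:mult}}\label{app:lemmas}

\paragraph{Lemma~\ref{lem:cutoff}}
The function $q_\tau(a)-c(a,t)$ is Lipschitz in $a$, with derivative $\frac2\gamma(t-\tau(a))$ almost everywhere. This is nonnegative below $\alpha(t)$ and nonpositive above it, which proves the first claim.

Outside the graphs of $\alpha$ and $\tau$, which are null sets, $a<\alpha(t)$ is equivalent to $\tau(a)<t$. Hence, for almost every $t$,
\[
q_\tau(\alpha(t))=\frac2\gamma\int_T(a-\tau(a))\,\mathbf 1\{\tau(a)<t\}\,da.
\]
Multiply by $tf(t)$ and integrate over $t$ first. \qed

\paragraph{Lemma~\ref{lem:mult}}
Let $t$ and $t'$ solve \eqref{eq:point} at $a$ and $a'>a$, respectively. If $t'<t$, both are feasible at both scores. Adding the two optimality inequalities then gives $(a'-a)(H(t')-H(t))\ge0$, which is false because $H$ is strictly increasing on $[\tl,0]$. So $t\le t'$, and $\tau_\lambda$ is a cutoff rule. Moreover, the solution sets at different scores span intervals with disjoint interiors, so all but countably many are singletons.

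Where the solution is unique, $\tau_{\lambda'}(a)\to\tau_\lambda(a)$ as $\lambda'\to\lambda$, by compactness and continuity of the objective. Thus $P$ is continuous, by bounded convergence. At $\lambda=H(0)$ the objective is nonpositive and vanishes only at $t=\min\{a,0\}$, so $P(H(0))=\tu^{\,2}/\gamma<1$. The intermediate value theorem gives the root. \qed

\section{Proof of Corollary~\ref{cor:closed}}\label{app:closed}

The sign of the objective in \eqref{eq:point} shows that $\tau_\lambda(a)=a$ for $a\le t_*$ and $\tau_\lambda(a)>t_*$ for $a>t_*$. So types $t\le t_*$ have $a^*(t)=t$ and $q^*(t)=0$. The formula for $Q^*$ is then \eqref{eq:env} plus the cost.

Put $g(z)=|z|f(z)$. On $(t_*,0)$, the function $z\mapsto(a-z)(H(z)-\lambda)$ is absolutely continuous with derivative $g(z)(a-\psi(z))$. Suppose that $\psi$ is continuous and nondecreasing, and fix $t\in(t_*,0)$. If $a<\psi(t)$, the derivative is negative on $(t,0)$, so $\tau_\lambda(a)\le t$. If $a>\psi(t)$, then $a>t$ and the derivative is positive from $t_*$ to slightly beyond $t$, so $\tau_\lambda(a)>t$. Hence $a^*(t)=\min\{\psi(t),\tu\}$.

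If $f$ is log-concave, then $g$ is log-concave and continuous on $(t_*,0)$. It follows that
\[
\psi(t)-t=\int_0^{t-t_*}\frac{g(t-z)}{g(t)}\,dz
\]
is continuous. It is also nondecreasing, since both the integrand and the range of integration are nondecreasing in $t$. \qed

\section{Downward recommendations}\label{app:down}

Let $T=[-5,1]$. With probability $1-\varepsilon$ the type is uniform on $[-1,1]$, and otherwise it is uniform on $T$. The mean is $-2\varepsilon$, and the density is positive and nondecreasing. Incentive compatibility does not depend on $\varepsilon$, and payoffs converge uniformly over mechanisms as $\varepsilon\to0$. It therefore suffices to find a strict improvement at $\varepsilon=0$, where
\[
W=\frac12\int_0^1t\,[Q(t)-Q(-t)]\,dt.
\]
By \eqref{eq:ic} and \eqref{eq:top}, every incentive compatible upward mechanism has $W\le c(1,-1)/4$.

\paragraph{Linear cost}
Take $\gamma=6$, so that the bound is $6/72$, and let $q(a)=(1-a)/6$. Type $t$ obtains $(1-t)/6\ge0$ from every score $a\le t$, and less from higher scores. Let negative types submit their natural score and the others submit $-5$. Then $W=13/72$.

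\paragraph{Quadratic cost}
Take $\gamma=72$, so that the bound is $4/288$. After a negative report, recommend the score $0$ and approve with probability $\frac12$. After any other report, recommend $1$ with probability $\frac56$ and $-5$ with probability $\frac16$, and approve with probability $\frac12+\frac5{72}$. No cost exceeds $\frac12$, so every type is willing to obey every recommendation. The lottery has mean $0$ and variance $5$, so every report gives type $t$ the payoff $\frac12-t^2/72$. The mechanism is incentive compatible, and $W=5/288$.

\begin{thebibliography}{99}
\bibitem[Goldman et al.(1984)]{GLS84} Goldman, M. B., H. E. Leland, and D. S. Sibley (1984): ``Optimal nonuniform prices,'' \emph{Review of Economic Studies}, 51, 305--319.

\bibitem[Hammond(1979)]{H79} Hammond, P. J. (1979): ``Straightforward individual incentive compatibility in large economies,'' \emph{Review of Economic Studies}, 46, 263--282.

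\bibitem[Kov\'a\v{c} and Mylovanov(2009)]{KM09} Kov\'a\v{c}, E., and T. Mylovanov (2009): ``Stochastic mechanisms in settings without monetary transfers: The regular case,'' \emph{Journal of Economic Theory}, 144, 1373--1395.

\bibitem[Li and Qiu(2023)]{LQ23} Li, Y., and X. Qiu (2023): ``Mechanism design under costly signaling: The value of non-coordination,'' arXiv:2302.09168, revised version.

\bibitem[Li and Qiu(2026)]{LQ26} Li, Y., and X. Qiu (2026): ``Allocating resources under strategic misrepresentation,'' arXiv:2603.04173.

\bibitem[Myerson(1981)]{M81} Myerson, R. B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Myerson(1982)]{M82} Myerson, R. B. (1982): ``Optimal coordination mechanisms in generalized principal--agent problems,'' \emph{Journal of Mathematical Economics}, 10, 67--81.

\bibitem[N\"oldeke and Samuelson(2007)]{NS07} N\"oldeke, G., and L. Samuelson (2007): ``Optimal bunching without optimal control,'' \emph{Journal of Economic Theory}, 134, 405--420.

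\bibitem[Perez-Richet and Skreta(2022)]{PS22} Perez-Richet, E., and V. Skreta (2022): ``Test design under falsification,'' \emph{Econometrica}, 90, 1109--1142.

\bibitem[Perez-Richet and Skreta(2024)]{PS24} Perez-Richet, E., and V. Skreta (2024): ``Score-based mechanisms,'' arXiv:2403.08031.

\bibitem[Topkis(1978)]{T78} Topkis, D. M. (1978): ``Minimizing a submodular function on a lattice,'' \emph{Operations Research}, 26, 305--321.

\bibitem[Wilson(1993)]{W93} Wilson, R. (1993): \emph{Nonlinear Pricing}, Oxford University Press.
\end{thebibliography}

\end{document}
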